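# Bound States of Many Magnons in the Planar Heisenberg Ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ magnons of total quasi-momentum $K$ in the isotropic spin-$\frac12$ Heisenberg ferromagnet on $\mathbb Z^2$. Two magnons are known to bind at every $K\ne0$. We prove the same for three magnons and for every sufficiently large number of magnons, and we show that any number of them binds when $K\neq0$ is small. As $K/n\to0$, the binding energy is given, uniformly in $n$, by that of planar bosons with a point interaction.

**Key-Words:** Heisenberg ferromagnet, magnons, bound states, essential spectrum, threshold resonances, point interactions

## 1 Introduction

Reversed spins in a ferromagnet behave as interacting lattice particles, the magnons. Whether they form bound complexes is one of the oldest questions about the Heisenberg model. For the chain, Bethe [Be] found complexes of every size. In higher dimensions the model has no exact solution. The question entered Dyson's theory of spin waves [Dy], and it is still studied in the physics of quantum magnets [NKB, GC, EZ].

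The two-magnon problem was solved in 1963 by Wortis [Wo] and Hanus [Ha]; see [GS] for its scattering theory. On the square lattice there is a bound state at every non-zero total momentum. Van Himbergen and Tjon [HT] found three-magnon bound states on this lattice by solving the Faddeev equations numerically. We know of no existence proof for any $n\geq3$ in the isotropic planar model.

Existence theorems are available for lattice particles with purely attractive pair potentials [LDK, KM], but they do not apply here. Magnons have a hard core, the sign of their interaction depends on their momenta, and at $K=0$ they do not bind at all. At $K\ne0$ the Hamiltonian has complex matrix elements, so Perron–Frobenius arguments are unavailable.

Magnons which travel with a common momentum $k$ nevertheless attract each other, with a strength of order $|k|^2$. In the plane such a weak attraction should act as a point interaction [DFT], for which the ratios of binding energies are universal [BT, HS]. We prove that this is so, with errors uniform in $n$. Since $k=K/n$ is automatically small for large $n$, this gives bound states throughout the Brillouin zone, except at its centre.

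## 2 Survey of the Paper

Let $H_n(K)$ be the restriction of $\sum_{\langle xy\rangle}(\frac14-\mathbf S_x\cdot\mathbf S_y)$ to $n$ magnons of total momentum $K\in[-\pi,\pi]^2$, and let $E_n(K)=\inf\sigma(H_n(K))$. Thus
$$E_1(k)=\varepsilon(k):=\sum_{\mu=1,2}(1-\cos k_\mu).$$

Section 3 rewrites the eigenvalue problem as an equation for the values of the wave function on adjacent pairs, and introduces the point-interaction model. Section 4 estimates the essential spectrum, and Section 5 treats three magnons. In Section 6 we show that slow magnons cannot form a complex of small size. This allows us to compute the binding energy in Section 7, and to compare it with the break-up thresholds in Section 8. The main results are the following.

**Theorem 2.1.** *There is an absolute constant $\kappa_0>0$ with the following property. Let $n\ge2$ and $K\ne0$, and suppose that*

- *$n\le3$, or*
- *$|K|\le\kappa_0n$.*

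*Then $E_n(K)$ is an isolated eigenvalue of finite multiplicity, lying below $\inf\sigma_{\rm ess}(H_n(K))$. In particular, this holds at every $K\neq0$ if $n\ge\sqrt2\pi/\kappa_0$.*

**Theorem 2.2.** *Put $k=K/n\neq0$. For every $A>0$, as $k\to0$ and uniformly in $n\ge2$,*
$$n\varepsilon(k)-E_n(K)=\gamma_n\,\beta(k)\,\bigl(1+O(|k|^A)\bigr).$$
*The function $\beta$, defined in (3.8), does not depend on $n$ and satisfies $\ln\beta(k)=-4\pi|k|^{-2}+O(1)$. The constants $\gamma_n$ are defined in (3.10).*

The number $\gamma_n$ is the ratio of the $n$-body and two-body binding energies of planar bosons with a point interaction. Numerically, $\gamma_3\approx16.5$ and $\gamma_4\approx197$ [BT, PHM].

Theorem 2.1 leaves open finitely many values of $n\ge4$, at momenta $|K|>\kappa_0n$. We have not computed $\kappa_0$, and we do not consider higher spins.

Except in Sections 4 and 5 we write $k=K/n$ and $\kappa=|k|$. Then
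$$n\le5/\kappa .\tag{2.1}$$
We fix a large integer $A$, put $\eta=\kappa^A$, and take $\kappa$ small depending on $A$. Constants $C,c>0$ may depend on $A$, but not on $n$ or $K$. The symbol $O_*(\eta)$ denotes a quantity of norm at most $C\kappa^{-d}\eta$, where $d$ is an absolute exponent, independent of $A$. By (2.1) it absorbs fixed powers of $n$.

## 3 Preliminaries

### 3.1 The Hamiltonian

States are functions of $n$-element sets $X\subset\mathbb Z^2$ with $\psi(X+a)=e^{iK\cdot a}\psi(X)$. Sums over $X$ run over translation classes. The form of $H=H_n(K)$ is $H^1[\psi]+H^2[\psi]$, where
$$H^\mu[\psi]=\frac12\sum_X\ \sum_{x\in X,\ x+e_\mu\notin X}|\psi(X^{x,\mu})-\psi(X)|^2\tag{3.1}$$
and $X^{x,\mu}$ is obtained by moving $x$ to $x+e_\mu$. Let $W^\mu(X)$ be the number of pairs $\{x,x+e_\mu\}\subset X$. We put $W=W^1+W^2$ and $W[\psi]=\langle\psi,W\psi\rangle$.

For a real translation-invariant $\chi$ one has the localization formula
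$$(H-E)[\chi\psi]=\operatorname{Re}\langle\chi^2\psi,(H-E)\psi\rangle+\frac12\sum(\chi(X')-\chi(X))^2\operatorname{Re}\overline{\psi(X')}\psi(X),\tag{3.2}$$
where the sum runs over the moves $X\to X'$ in (3.1).

### 3.2 Free Magnons

Let $H^0(p)=\sum_i\varepsilon(p_i)$, where $p_i\in[-\pi,\pi]^2$ and $\sum p_i\equiv K\pmod{2\pi}$. If $H^0(p)\le\frac12$, all components of the $p_i$ lie in $[-\frac\pi3,\frac\pi3]$. Convexity then gives
$$H^0(p)\ge n\varepsilon(k')+\tfrac14\sum_i|p_i-k'|^2,\qquad k'=\tfrac1n\sum_i p_i .\tag{3.3}$$
Since $nk'\equiv K$, we have $|k'_\mu|\ge|k_\mu|$. Hence $\min H^0=n\varepsilon(k)$.

We call $k'\in[-\frac\pi3,\frac\pi3]^2$ a *valley* if $nk'\equiv K$ and $n\varepsilon(k')\le n\varepsilon(k)+\eta^2$. A valley satisfies $\big||k'_\mu|-|k_\mu|\big|\le2\eta$. There are therefore at most four valleys, at mutual distance at least $2\pi/n>\kappa$. More than one can occur only if $|K|\geq3$, in which case $n\geq 3/\kappa$ is large.

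### 3.3 The Contact Equation

As in Dyson's theory, we compare magnons with free bosons. We regard a state as a symmetric function on $(\mathbb Z^2)^n$ which vanishes whenever two arguments coincide, and we call such functions *physical*. This changes all norms by a common factor.

For a pair $\{i,j\}$ let $P\equiv p_i+p_j$ with $P\in[-\pi,\pi]^2$, and put
$$q=p_i-P/2,\qquad Y=(P,(p_l)_{l\ne i,j}),\qquad \alpha_\mu=\cos(P_\mu/2),\qquad v_\mu=1-\cos q_\mu .$$
We attach the label $ij$ when necessary; no label refers to $\{1,2\}$. Functions of $Y$ are symmetric in the spectator momenta $p_l$. On the torus, $dq$ is the normalized Haar measure. For $E<\min H^0$ we can write
$$H^0-E=\omega(Y)+2\alpha\cdot v(q),\qquad \omega\ge\min H^0-E .$$

Define the trace and source operators by
$$(R\Psi)_\mu=\int\cos q_\mu\,\hat\Psi\,dq,\qquad \widehat{S\varphi}=\sum_{i<j}\sum_\nu2\bigl(\cos q^{ij}_\nu-\alpha^{ij}_\nu\bigr)\varphi_\nu(Y^{ij}).$$
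We have $\|S\|\le Cn^2$, and $S\varphi$ is supported where some $|x_i-x_j|\le1$. For physical $\psi$,
$$H\psi=(H^0-SR)\psi,\qquad W[\psi]=n(n-1)\|R\psi\|^2 .\tag{3.4}$$
Indeed, $(R\psi)_\mu$ is the restriction of $\psi$ to $x_1-x_2=\pm e_\mu$. The difference $(H^0-H)\psi$ is the sum over $i<j$ of
$$1_{|x_i-x_j|=1}\,\psi-\tfrac12\,1_{x_i=x_j}\sum_{|e|=1}\bigl[\psi(\dots,x_i+e,\dots)+\psi(\dots,x_j+e,\dots)\bigr],$$
and these two terms produce $2\cos q_\nu$ and $-2\alpha_\nu$, respectively. The trace $\varphi=R\psi$ of an eigenfunction thus solves
$$\varphi=T_E\varphi,\qquad T_E=R(H^0-E)^{-1}S .\tag{3.5}$$

The pair $\{1,2\}$ contributes to $T_E$ the multiplication by the matrix $2(1-\alpha_\nu)G+M_{\mu\nu}(\alpha,\omega)$. For $\alpha$ near $\mathbf 1=(1,1)$ and small $\omega$, its entries are
$$G=\int\frac{dq}{\omega+2\alpha\cdot v}=\frac1\zeta\ln\frac{\rho(\alpha)}\omega+O(\sqrt\omega),\qquad\zeta=4\pi\sqrt{\alpha_1\alpha_2},\tag{3.6}$$
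$$M_{\mu\nu}(\alpha,\omega)=2\int\frac{v_\mu v_\nu-v_\nu-(1-\alpha_\nu)v_\mu}{\omega+2\alpha\cdot v}\,dq=M_{\mu\nu}(\alpha)+O(\sqrt\omega).\tag{3.7}$$
The functions $\rho>0$ and $M$ are smooth. To obtain (3.6), subtract the integral in which $2v_\mu$ is replaced by $q_\mu^2$; the difference has a bounded integrand.

The matrix $M(\mathbf 1)$ annihilates $\mathbf 1$. On $(1,-1)$ it has the eigenvalue
$$\frac12\int\frac{(v_1-v_2)^2}{v_1+v_2}\,dq<\frac12\int(v_1+v_2)\,dq=1 .$$
So $1-M(\alpha)$ is invertible near $\mathbf 1$. Taking $\alpha_\mu=\cos k_\mu$, we define
$$\lambda=2(\mathbf 1-\alpha),\qquad t=(1-M)^{-1}\mathbf 1,\qquad g=\lambda\cdot t,\qquad\beta(k)=\rho\,e^{-\zeta/g}.\tag{3.8}$$
Then $t=\mathbf 1+O(\kappa^2)$ and $g=\kappa^2+O(\kappa^4)$. The function $\beta$ is even in each $k_\mu$, and
$$\ln\beta=-4\pi\kappa^{-2}+O(1),\qquad|\nabla\ln\beta|\le C\kappa^{-3}.\tag{3.9}$$

### 3.4 The Point-Interaction Model

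Let $\xi_i\in\mathbb R^2$ with $\sum\xi_i=0$, and define $P,q,Y$ from the $\xi_i$ as above. For $b>0$ write
$$h_b=b+\tfrac12\sum|\xi_i|^2=\omega_b(Y)+|q|^2 .$$
On scalar functions of $Y$ consider the Skornyakov–Ter-Martirosyan operator (cf. [DFT])
$$L_b=-\ln\omega_b+J_b,\qquad(J_ba)(Y)=\frac1\pi\sum_{\{i,j\}\ne\{1,2\}}\int_{\mathbb R^2}\frac{a(Y^{ij})}{h_b}\,d^2q .$$
The operator $J_b$ is symmetric, and it is bounded by the next lemma. By dilation, $L_b$ is unitarily equivalent to $L_1-\ln b$. We can therefore define $\gamma_n$ by
$$\sup\sigma(L_b)=\ln(\gamma_n/b).\tag{3.10}$$
Clearly $\gamma_2=1$. We put $\gamma_1=0$.

**Lemma 3.1.**

(a) $\|J_b\|\le Cn^{3/2}$.

(b) *For $s\le s'$, the two blocks of $J_b$ connecting $\{\omega_b\le s\}$ and $\{\omega_b>s'\}$ have norm at most $Cn^2\sqrt{s/s'}$. The same holds for $T_E$ and $\omega$, provided $s\le\eta^2$.*

*Proof.* (a) For a pair $\{i,j\}\neq\{1,2\}$ with $j\ge3$, choose $l\in\{1,2\}\setminus\{i,j\}$. Then
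$$2|a(Y)a(Y^{ij})|\le|a(Y)|^2\frac{|\xi_j|}{|\xi_l|}+|a(Y^{ij})|^2\frac{|\xi_l|}{|\xi_j|}.$$
By symmetry the two terms contribute equally to the form of $J_b$. Moreover, $\int|\xi_l|^{-1}h_b^{-1}d^2q\le C\omega_b^{-1/2}$. The sum of $|\xi_j|$ over the pairs is at most $n\sum_{j\ge3}|\xi_j|\le n^{3/2}\sqrt{2\omega_b}$.

(b) Consider $\int|a(Y)a'(Y^{ij})|/h_b$, with $a$ supported in $\{\omega_b\le s\}$ and $a'$ in $\{\omega_b>s'\}$. The denominator is at least $\max(s',|q|^2)$, so the factor $a/h_b$ has $L^2$ norm at most $C\|a\|/\sqrt{s'}$. The spectator momentum $\xi_j$ is $O(\sqrt s)$, which confines $q^{ij}$ to a set of measure $Cs$. So the other factor has norm at most $C\sqrt s\|a'\|$. The Schwarz inequality and summation over the pairs give the claim.

On the lattice, (3.3) shows that for $\omega\le s$ the spectator momenta and $P/2$ lie within $2\sqrt s$ of a valley. In particular $2\alpha\cdot v\ge c|q|^2$, and the same argument applies. ∎

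The set $\{\omega\le\eta^2\}$ splits into pieces $Z$, one for each valley $k'$. On such a piece we take the quantities (3.8) at $k'$, use the coordinates $\xi_{i\mu}=\sqrt{\cos k'_\mu}\,(p_i-k')_\mu$, and put
$$b=n\varepsilon(k')-E,\qquad\Lambda_b=\zeta^{-1}\bigl(L_b+\ln\beta(k')\bigr).$$
By (3.10),
$$\sup\sigma(\Lambda_b)=\zeta^{-1}\ln\bigl(\gamma_n\beta(k')/b\bigr).\tag{3.11}$$

**Lemma 3.2.** *Let $E\le n\varepsilon(k)-\beta(k)$. Then $T_E$ does not connect different pieces. If $\varphi$ is supported in $Z$, $\|\varphi\|\le1$ and $a=\lambda\cdot\varphi$, then on $Z$*
$$T_E\varphi=M\varphi+\mathbf 1\,(g^{-1}+\Lambda_b)a+O_*(\eta).\tag{3.12}$$

*Proof.* If there are several valleys, then $n\ge5$. Any two pairs then have a common spectator, which proves the first claim.

If $Y$ and some other $Y^{ij}$ both lie in $Z$, all $n$ momenta are within $C\eta$ of $k'$. Hence
$$H^0-E=h_b(1+O(\eta)),\qquad 2\cos q_\mu\,(\cos q^{ij}_\nu-\alpha_\nu^{ij})=\lambda_\nu+O(\eta).$$
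Up to errors dominated by $C\eta$ times the positive kernel of $J_b$, these pairs contribute $\mathbf 1\,\zeta^{-1}J_ba$.

For the pair $\{1,2\}$ we use (3.6) and (3.7). Here $\alpha_\mu=\cos k'_\mu+O(\eta)$ and $\omega=\omega_b(1+O(\eta))$. Also $|\ln\omega|\le C\kappa^{-2}$, because $\omega\geq\beta(k)$. Finally, $\zeta^{-1}(\ln\rho+L_b)=g^{-1}+\Lambda_b$. ∎

**Lemma 3.3.** *The sequence $\gamma_n$ is convex. Consequently $\gamma_n\ge1$ for $n\ge2$, and*
$$\gamma_m+\gamma_{n-m}\le\Bigl(1-\frac1{n-1}\Bigr)\gamma_n,\qquad1\le m<n.\tag{3.13}$$

*Proof.* In this proof $n$ is fixed, and constants may depend on it. Let $-b_n$ be the bottom of the spectrum of
$$\mathfrak h_n=\sum_i\varepsilon(p_i)-u\sum_{i<j}1_{x_i=x_j},\qquad u>0,$$
on $\ell^2(\mathbb Z^{2n})$. We first show that $b_n$ is convex in $n$. The argument is a lattice relative of the superadditivity of Fisher information [Ca].

Take a normalized $\psi(y,x)\ge0$, where $x$ is the last particle. Put
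$$r(y)=\|\psi(y,\cdot)\|,\qquad\Psi(y,x,x')=\psi(y,x)\psi(y,x')/r(y),$$
with $\Psi=0$ where $r=0$. For a hop $y\to y'$, let $o=\sum_x\psi(y,x)\psi(y',x)$. The corresponding overlap of $\Psi$ is
$$\frac{o^2}{r(y)r(y')}\ge2o-r(y)r(y').$$
The terms involving $x$ or $x'$ alone are the same as for $\psi$, and the interaction between $x$ and $x'$ is non-positive. Thus $\mathfrak h_{n+1}[\Psi]\le2\mathfrak h_n[\psi]-\mathfrak h_{n-1}[r]$, which gives $b_{n+1}\ge2b_n-b_{n-1}$. Here $b_1=0$, and $b_2>0$ because (3.6) diverges as $\omega\to0$.

It remains to show that $b_n/b_2\to\gamma_n$ as $u\to0$. Summing $|\psi|^2$ over translations and permutations and taking the square root does not increase the Rayleigh quotient. So $-b_n$ is also the spectral bottom for bosons at $K=0$. By the Birman–Schwinger principle, $1/u$ is the top of the spectrum of
$$\mathcal B a=\int dq\,(H^0+b_n)^{-1}\sum_{i<j}a(Y^{ij}).$$

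Now $b_n\to0$ as $u\to0$. Consider $4\pi\mathcal B-\ln(\rho(\mathbf 1)/b_n)$ and fix a large $\tau$. On $\{\omega_{b_n}\le\tau b_n\}$, the expansions used for Lemma 3.2 show that after dilation this operator converges in norm to the compression of $L_1$ to $\{\omega_1\le\tau\}$. Outside this set its multiplicative part is at most $C-\ln\tau$. Its integral part is bounded uniformly in $u$ by the proof of Lemma 3.1(a), since $H^0\ge c\sum|p_i|^2$.

Removing the outer region therefore changes the top of the spectrum by $O(1/\ln\tau)$, and the same is true for $L_1$. It follows that
$$4\pi/u=\ln\bigl(\rho(\mathbf 1)\gamma_n/b_n\bigr)+o(1).$$
Comparison with $n=2$ gives $b_n/b_2\to\gamma_n$. Convexity and $\gamma_1=0$ imply $\gamma_m\le\gamma_n(m-1)/(n-1)$, and (3.13) follows. ∎

## 4 Essential Spectrum

We need only the following half of the HVZ theorem.

**Theorem 4.1.** *For $n\geq2$,*
$$\inf\sigma_{\rm ess}(H_n(K))\ge\Sigma_n(K):=\min_{1\le m<n}\ \min_{K'}\bigl[E_m(K')+E_{n-m}(K-K')\bigr].$$

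*Proof.* The minimum exists because the $E_m$ are continuous and periodic. Only finitely many translation classes have diameter below a given number. A singular Weyl sequence may thus be taken to live on configurations of diameter at least $r$, with $r\to\infty$.

Label the magnons and use the Ruelle–Simon partition of unity $\sum\chi_{\mathcal A}^2=1$ [CFKS, Chap. 3], indexed by the non-empty proper subsets of labels. The function $\chi_{\mathcal A}$ is translation invariant, homogeneous of degree zero, and symmetric within $\mathcal A$ and within its complement. On its support these two groups are separated by a fixed fraction of the diameter.

On each localized function, $H$ therefore acts as the sum of the two cluster Hamiltonians, which is at least $\Sigma_n(K)$. By (3.2), the localization error is $O(r^{-2})$. ∎

## 5 Two and Three Magnons

In this section we cut off a bounded function associated with the threshold energy. This variational technique is due to Goldstone and Jaffe [GJ]. We use it with a logarithmic cut-off, as Duclos, Exner and Krejčiřík [DEK] do for two-dimensional geometries. Let $\chi_r(X)$ be the function of $d=\operatorname{diam}X$ which equals $1$ for $d\le r$, equals $\ln(r^2/d)/\ln r$ for $r\le d\le r^2$, and vanishes beyond.

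A two-magnon state of momentum $2p\in[-\pi,\pi]^2$ has the form
$$\psi(x,y)=e^{ip\cdot(x+y)}F(x-y),$$
with $F$ even and $F(0)=0$. The equation for $F$ is real. For real $F$ with $\sum F^2=1$, the energy is $h_1+h_2$, where
$$h_\mu=2-w_\mu-2\tau_\mu\cos p_\mu,\qquad w_\mu=2F(e_\mu)^2,\qquad\tau_\mu=\sum_zF(z)F(z+e_\mu).\tag{5.1}$$
Equivalently,
$$h_\mu=(2-w_\mu)(1-\cos p_\mu)+\cos p_\mu\sum_{z,\,z+e_\mu\ne0}\bigl(F(z+e_\mu)-F(z)\bigr)^2 .$$
Taking $F$ proportional to $\chi_r$ with $r$ large, we recover Wortis's result:
$$E_2(2p)<2\varepsilon(p)=\Sigma_2(2p),\qquad p\ne0 .\tag{5.2}$$
By (3.4), the ground state satisfies
$$\bigl[\varepsilon(p+q)+\varepsilon(p-q)-E_2(2p)\bigr]\hat F(q)=\sum_\mu2(\cos q_\mu-\cos p_\mu)F(e_\mu).\tag{5.3}$$
The bracket is strictly positive. Hence $\hat F$ is analytic and $F$ decays exponentially.

**Theorem 5.1.** *If $K\ne0$, then $E_3(K)<\Sigma_3(K)$.*

*Proof.* Write $\Sigma_3(K)=E_2(2p)+\varepsilon(k)$ with $2p+k\equiv K$ and $2p,k\in[-\pi,\pi]^2$. By (5.2),
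$$\Sigma_3(K)<3\varepsilon(K/3)\le\varepsilon(K).\tag{5.4}$$
Therefore $p\ne0$. Let $\psi$ and $F$ describe the two-magnon ground state at momentum $2p$.

We first locate $k$. Keep $F$ fixed in (5.1) and vary $k$ and $p$ subject to $2p+k\equiv K$. Minimality gives
$$\tau_\mu\sin p_\mu=\sin k_\mu,\qquad\tfrac12\tau_\mu\cos p_\mu+\cos k_\mu\ge0 .\tag{5.5}$$
Since $|\tau_\mu|\le1$, the first relation implies $|\tau_\mu\cos p_\mu|\le|\cos k_\mu|$. The second then forces $\cos k_\mu\ge0$.

Suppose that $k=0$. By (5.5), $h_\mu=2-w_\mu$ whenever $K_\mu\ne0$.

- If both components of $K$ are non-zero, then $\Sigma_3(K)=4-w_1-w_2\ge3\ge3\varepsilon(K/3)$.
- If, say, $K_2=0$, the one-dimensional Sobolev inequality on the lines $z_1=\pm1$ gives $w_1\le\sqrt{h_2}$. Then $\Sigma_3(K)=2-w_1+h_2\ge\frac74>3\varepsilon(K/3)$.

Both cases contradict (5.4), so $k\ne0$.

Now put $f_x=e^{ik\cdot x}$, $\psi_x=\psi(X\setminus\{x\})$ and $\Psi(X)=\sum_{x\in X}f_x\psi_x$. Collecting the blocked moves, we find
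$$(H-\Sigma_3(K))\Psi(X)=-\sum_{\{x,y\}\subset X,\ |x-y|=1}(f_x-f_y)(\psi_x-\psi_y).$$
This function is summable, and $\Psi$ is bounded. For $\chi_r\Psi$ the last term of (3.2) is $O(1/\ln r)$, because $F\in\ell^2$ and the third magnon moves in two dimensions. Hence
$$(H-\Sigma_3(K))[\chi_r\Psi]\to\mathcal I:=\operatorname{Re}\langle\Psi,(H-\Sigma_3(K))\Psi\rangle\qquad(r\to\infty).$$

To compute $\mathcal I$, shift the origin so that the adjacent pair is $x=-e_\mu/2$, $y=e_\mu/2$. We then sum over $\mu$ and over the third site $z\ne x,y$. We have
$$f_x-f_y=-2i\sin\tfrac{k_\mu}2,\qquad\psi_z=F(e_\mu),\qquad\psi_{x},\psi_y=e^{ip\cdot(z\pm e_\mu/2)}F(z\mp e_\mu/2).$$
The part $f_x\psi_x+f_y\psi_y$ of $\Psi$ contributes
$$-2\sin k_\mu\sum_z\operatorname{Im}\bar\psi_y\psi_x-(1-\cos k_\mu)\sum_z|\psi_x-\psi_y|^2=-2\tau_\mu\sin p_\mu\sin k_\mu-(1-\cos k_\mu)h_\mu .$$
With $q=p-k$ we also have
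$$\sum_z\bar f_z(\psi_x-\psi_y)=2i\Bigl[\sin\bigl(p_\mu-\tfrac{k_\mu}2\bigr)\hat F(q)-\sin\tfrac{k_\mu}2\,F(e_\mu)\Bigr].$$
So the part $f_z\psi_z$ contributes
$$-2(\cos q_\mu-\cos p_\mu)F(e_\mu)\hat F(q)+(1-\cos k_\mu)w_\mu .$$
By (5.3), the first of these two terms has a non-positive sum over $\mu$. Using (5.5), $\cos k_\mu\geq0$ and $w_\mu\le1$, we conclude that
$$\mathcal I\le-\sum_\mu(1-\cos k_\mu)\bigl(2+2\cos k_\mu+h_\mu-w_\mu\bigr)\le-\varepsilon(k)<0 .\qquad∎$$

## 6 Absence of Small Complexes

Lemma 3.2 describes only small relative momenta. At short distances the interaction is not weak, and we need a separate estimate.

**Theorem 6.1.** *For small $\kappa$, and with $\delta=\exp(-c\kappa^{-1/2})$,*
$$H\ge n\varepsilon(k)+\kappa^2W-\delta .\tag{6.1}$$

*Proof. Step 1: translating one magnon at a time.* Order the magnons by rows, and within each row from right to left. Let $X_j$ be obtained from $X$ by moving the first $j$ magnons by $e_1$. None of these moves is blocked, the order is preserved, and $X_n=X+e_1$.

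For $0\le j<n$, the map $X\mapsto X_j$ is a bijection onto the configurations whose $(j+1)$-st magnon can move to the right. With $z_j=\psi(X_j)$ we therefore have
$$H^1[\psi]=\frac12\sum_X\sum_{j=0}^{n-1}|z_{j+1}-z_j|^2,\qquad\sum_X\sum_{j=0}^{n-1}|z_j|^2=n\|\psi\|^2-W^1[\psi].$$
Since $z_n=e^{iK_1}z_0$, the Schwarz inequality, applied in both directions, gives for all $n$ and $K$
$$E_n(K)\ge\varepsilon(K)/n.\tag{6.2}$$

Expand $z_j$ in the modes $e^{i(k_1+\theta)j}$, $\theta\in\frac{2\pi}n\mathbb Z$. The lowest mode is $\theta=0$. If $|K_1|\le\frac{3\pi}4$, the other modes satisfy
$$\frac{\cos k_1-\cos(k_1+\theta)}{1-\cos\theta}=\cos k_1+\sin k_1\cot\frac\theta2\ge\frac{\sin(\pi/n-|k_1|)}{\sin(\pi/n)}\ge\frac14 .$$
Together with $|z_{j+1}-e^{ik_1}z_j|\ge\big||z_{j+1}|-|z_j|\big|$, this yields
$$H^1[\psi]\ge(1-\cos k_1)\bigl(n\|\psi\|^2-W^1[\psi]\bigr)+\tfrac14\,1_{|K_1|\le3\pi/4}\,H^1[|\psi|].\tag{6.3}$$
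The same proof applies to the magnons in any fixed set of rows, and to functions with values in a Hilbert space.

*Step 2: the pair distribution.* We reduce to two bodies, in the spirit of Hall and Post [HP]. For $z\ne0$ define $F(z)\geq0$ by
$$F(z)^2=\sum_X|\psi(X)|^2\,\#\{(x,y)\in X^2:x-y=z\}.$$
Let $D^\mu(F)=\sum_{z,\,z+e_\mu\ne0}|F(z+e_\mu)-F(z)|^2$ and $D=D^1+D^2$. Moving $x$ by $e_\mu$, and leaving $X$ unchanged if the move is blocked, is a bijection between the triples $(X,x,y)$ counted at $z$ and at $z+e_\mu$. The triangle inequality gives the first of the relations
$$D^\mu(F)\le2nH^\mu[|\psi|],\qquad\|F\|\le n\|\psi\|,\qquad W^\mu[\psi]=F(e_\mu)^2;\tag{6.4}$$
the other two are immediate. Setting $F(0)=F(e_1)$ changes $D(F)$ and $\|F\|$ by bounded factors. The Schwarz inequality in Fourier space then gives
$$W[\psi]\le C\ln r\,\bigl(D(F)+r^{-2}n^2\|\psi\|^2\bigr),\qquad r\ge2.\tag{6.5}$$

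For a sufficiently large absolute constant $C_1$, put
$$Q^\mu[\psi]=H^\mu[\psi]-n(1-\cos k_\mu)\|\psi\|^2+C_1\kappa^2W^\mu[\psi].$$
Suppose that $\psi$ satisfies
$$D^\mu(F)\le CnQ^\mu[\psi],\qquad\mu=1,2.\tag{6.6}$$
Choose $\ln r=c/\kappa$ in (6.5), with $c$ small. By (2.1),
$$(C_1+1)\kappa^2W[\psi]\le Q^1[\psi]+Q^2[\psi]+\delta\|\psi\|^2,$$
which is (6.1) for this $\psi$. If $|K|<1$, then (6.6) follows from (6.3) and (6.4). We may thus assume that $|K|\ge1$, so that $n\ge1/\kappa$.

*Step 3: uncrowded configurations.* Let $N(X)$ be the largest number of magnons in a row or a column. We prove (6.6), say for $\mu=1$, when $\psi$ is supported in $\{N\le n/8\}$. We repeatedly use the inequality
$$D^1\bigl((\textstyle\sum_iF_i^2)^{1/2}\bigr)\le\sum_iD^1(F_i)$$
and its version for integrals. It allows us to fix the number of magnons in each row, since these numbers commute with $H^1$ and $W^1$.

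Divide the rows into at most eight groups, each containing at most $n/4$ magnons. It suffices to estimate the part of $F$ in which $x$ and $y$ belong to two prescribed groups, possibly the same one. Add rows to their union to obtain a set $\mathcal A$ of rows containing $m\in[n/4,n/2]$ magnons.

Decompose $\psi$ with respect to the horizontal momentum $P\in[-\pi,\pi]$ of the magnons in $\mathcal A$. The remaining magnons have momentum $P'\equiv K_1-P$, with $|P'|\le\pi$. The forms $H^1$, $W^1$ and the chosen part of $F^2$ are integrals over $P$. Apply (6.3) to both subsystems of the component $\psi_P$. The coefficients of $W^1$ are $O(n^{-2})=O(\kappa^2)$, and convexity gives
$$m\Bigl(1-\cos\frac Pm\Bigr)+(n-m)\Bigl(1-\cos\frac{P'}{n-m}\Bigr)\ge n(1-\cos k_1).$$
Let $|\psi_P|$ denote the norm of $\psi_P$ in the variables outside $\mathcal A$. There are two cases.

- If $|P|\le\frac{3\pi}4$, we obtain $Q^1[\psi_P]\ge\frac14H^1_{\mathcal A}[|\psi_P|]$.
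- If $|P|>\frac{3\pi}4$, then $m(1-\cos(P/m))\ge\frac{11}{10}n(1-\cos k_1)$ for large $n$. Hence $Q^1[\psi_P]\ge\frac1{11}H^1[\psi_P]\geq\frac1{11}H^1_{\mathcal A}[|\psi_P|]$.

In both cases, (6.4) applied within $\mathcal A$ proves (6.6).

*Step 4: crowded configurations.* Let $\psi$ be supported in $\{N\ge n/16\}$. The one-dimensional Sobolev inequality and (6.4) give
$$cn^2\|\psi\|^2\le\sum_{z_1z_2=0}F(z)^2\le C\|F\|D(F)^{1/2}\le Cn^{3/2}\|\psi\|H[\psi]^{1/2}.$$
Thus $H[\psi]\ge cn\|\psi\|^2$, whereas $n\varepsilon(k)+\kappa^2W\le C$.

To join the two regions, put
$$\vartheta=\min\bigl\{\tfrac\pi2,\ e^{1+(N-n/8)/\sqrt n}\bigr\}\quad\text{for }N\ge n/16,$$
and $\vartheta=0$ otherwise. One move changes $N$ by at most one, and hence changes $\vartheta$ by at most $C\vartheta/\sqrt n+e^{-c\sqrt n}$. Each configuration admits at most $4n$ moves. By (3.2), splitting a general $\psi$ into $\psi\cos\vartheta$ and $\psi\sin\vartheta$ costs at most
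$$C\|\psi\sin\vartheta\|^2+e^{-c\sqrt n}\|\psi\|^2 .$$
Step 3 applies to $\psi\cos\vartheta$. The first error term is absorbed by $H[\psi\sin\vartheta]\geq cn\|\psi\sin\vartheta\|^2$, and the second by $\delta$. ∎

## 7 The Binding Energy

We first show that approximate solutions of (3.5) give approximate eigenfunctions which respect the hard core.

**Lemma 7.1.** *Let $E<n\varepsilon(k)$. Let $\varphi$ be supported in $\{\omega\le\eta^2\}$, with $\|\varphi\|\le1$ and $T_E\varphi-\varphi=O_*(\eta)$. Put $\Psi=(H^0-E)^{-1}S\varphi$, and let $w$ be its restriction to configurations without coincidences. Then*
$$\Psi-w,\qquad Rw-\varphi,\qquad\varrho:=(H-E)w$$
*are all $O_*(\eta)$, and $\varrho$ vanishes where $W=0$.*

*Proof.* Integrating $(H^0-E)\hat\Psi=\widehat{S\varphi}$ over $q$ gives
$$(\omega+2\alpha_1+2\alpha_2)\int\hat\Psi\,dq=2\alpha\cdot(T_E\varphi-\varphi)+O_*(\eta).$$
The last term comes from the pairs other than $\{1,2\}$, each of which confines $q$ to a set of measure $O(\eta^2)$. The coefficient on the left equals $4+\sum_{l\ge3}\varepsilon(p_l)-E\ge3$. So the restriction of $\Psi$ to $x_1=x_2$ is $O_*(\eta)$, and therefore so is $\Psi-w$.

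The remaining claims follow from $R\Psi=T_E\varphi$ and
$$\varrho=S(\varphi-T_E\varphi)-(H^0-SR-E)(\Psi-w).\qquad∎$$

*Proof of Theorem 2.2.* Put $B=n\varepsilon(k)-E_n(K)$. Since $A$ is arbitrary, it suffices to prove that $B=\gamma_n\beta(k)(1+O_*(\eta))$.

*Upper bound on $B$.* As $\gamma_n\geq1$, we may assume that $B\ge\beta(k)$. Let $E=E_n(K)$ and take a Weyl sequence $\psi$ at $E$, with $n$ and $K$ fixed. By (3.4),
$$\psi=(H^0-E)^{-1}SR\psi+o(1).$$
We may therefore normalize $\varphi=R\psi$ by $\|\varphi\|=1$, and then $T_E\varphi-\varphi=o(1)$.

Put $s=\eta^{4A+4}$. For $1\le j\le2A+1$, let $\Pi_j$ be the projection onto $\{\eta^{2j}s\le\omega\le\eta^{-2j}s\}$. These sets lie in $\{\omega\le\eta^2\}$, and on them $|\ln\omega|\le C\ln(1/\kappa)$. Recall that $|\lambda|\le C\kappa^2$, that $g^{-1}+\Lambda_b=\zeta^{-1}(\ln\rho+L_b)$, and that $1-M$ is invertible. Lemmas 3.1 and 3.2 then give
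$$\|\Pi_j\varphi\|\le C\kappa^2\bigl(\ln\tfrac1\kappa+n^{3/2}\bigr)\|\Pi_{j+1}\varphi\|+O_*(\eta)\le C\sqrt\kappa\,\|\Pi_{j+1}\varphi\|+O_*(\eta).$$
After $2A$ iterations we obtain $\Pi_1\varphi=O_*(\eta)$.

Split $\varphi=\varphi_<+\varphi_>$ at $\omega=s$. By Lemma 3.1(b), the commutator $[T_E,1_{\omega\le s}]$ has norm at most $Cn^2$, and at most $Cn^2\eta$ on the range of $1-\Pi_1$. Thus
$$T_E\varphi_<-\varphi_<=O_*(\eta).\tag{7.1}$$

Next we show that $\varphi_>$ is negligible. Apply Lemma 7.1 to $\varphi_<$, and put $\psi'=\psi-w$. Then
$$\psi'=(H^0-E)^{-1}S\varphi_>+O_*(\eta),\qquad\|\psi'\|\le Cn^2/s,\qquad R\psi'=\varphi_>+O_*(\eta).$$
The function $\psi'$ is physical, and $\delta$ is smaller than any power of $\kappa$. Theorem 6.1 therefore gives
$$\kappa^2W[\psi']\le(H-E)[\psi']+\delta\|\psi'\|^2\le W[\psi']^{1/2}\|\varrho\|+\eta^2+o(1).$$
By (3.4), $\varphi_>=O_*(\eta)$.

Hence the restriction $\varphi_Z$ of $\varphi_<$ to one of the pieces $Z$ has norm at least $\frac14$. Put $a=\lambda\cdot\varphi_Z$. By (7.1) and (3.12), on $Z$ we have
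$$\varphi_Z=t\,(g^{-1}+\Lambda_b)a+O_*(\eta).$$
Taking the scalar product with $\lambda$ shows that $\Lambda_ba=O_*(\eta)$ on $Z$. The same equation then gives $\|a\|\ge c\kappa^2$. So $\sup\sigma(\Lambda_b)\ge-O_*(\eta)$, and (3.11) and (3.9) yield
$$B\le b\le\gamma_n\beta(k')(1+O_*(\eta))=\gamma_n\beta(k)(1+O_*(\eta)).$$

*Lower bound on $B$.* Take a normalized $a$ with $\|(L_1-\ln\gamma_n)a\|\le\eta$, and let $N(s)=\|1_{\omega_1>s}a\|$. We have
$$(\ln\omega_1+\ln\gamma_n)a=J_1a+O(\eta),\qquad\ln\gamma_n\ge0 .$$
If $\ln s\ge1+2\|J_1\|$, Lemma 3.1(b) gives
$$N(s/\eta^2)\le\tfrac12N(s)+O_*(\eta).$$
By Lemma 3.1(a), after $O(\ln(1/\eta))$ iterations we reach an $s$ with $\ln s\le C\kappa^{-3/2}$ and $N(s)=O_*(\eta)$. Cut $a$ off at $\omega_1=s/\eta^2$. The commutator estimate used for (7.1) shows that $(L_1-\ln\gamma_n)a=O_*(\eta)$ still holds.

Now take the valley $k$, with $b=\gamma_n\beta(k)$ and $E=n\varepsilon(k)-b$. After dilation, $\Lambda_ba=O_*(\eta)\|a\|$. Since $\ln\gamma_n\le Cn^{3/2}$, the function $a$ is supported where
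$$\omega_b\le\exp\bigl(-4\pi\kappa^{-2}+C\kappa^{-3/2}\bigr)\le\eta^5 .$$
Put $\varphi=ta/g$ and normalize it by $\|\varphi\|=1$, so that $\|a\|\ge c\kappa^2$. Lemma 3.2 on $\{\omega\le\eta^2\}$ and Lemma 3.1(b) on the complement give $T_E\varphi-\varphi=O_*(\eta)$. The state $w$ of Lemma 7.1 therefore satisfies
$$|(H-E)[w]|\le W[w]^{1/2}\|\varrho\|=O_*(\eta).\tag{7.2}$$

It remains to bound $\|w\|$ from below. The resolvent identity reads
$$(T_E-T_{E-b})\varphi=bR(H^0-E+b)^{-1}\Psi .$$
On the support of $a$, the right side has norm at most $C\sqrt b\,\|\Psi\|$, because $\int(b+c|q|^2)^{-2}dq\le C/b$. By (3.12), the left side equals $\mathbf 1(\Lambda_b-\Lambda_{2b})a+O_*(\eta)$ there. By (3.11),
$$\langle a,(\Lambda_b-\Lambda_{2b})a\rangle\ge\bigl(\zeta^{-1}\ln2-O_*(\eta)\bigr)\|a\|^2 .$$
Hence $\|\Psi\|^2\ge c\kappa^4/b$, and the same bound holds for $w$. Together with (7.2), this gives $E_n(K)\le E+O_*(\eta)\,b$, which is the required bound. ∎

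## 8 Discrete Spectrum

*Proof of Theorem 2.1.* By Theorem 4.1, it suffices to show that $E_n(K)<\Sigma_n(K)$. For $n\le3$ this is (5.2) and Theorem 5.1. Let $\kappa$ be small, and suppose to the contrary that
$$E_{n_1}(K^{(1)})+E_{n_2}(K^{(2)})\le E_n(K)\tag{8.1}$$
with $n_i\geq1$, $n_1+n_2=n$, $K^{(1)}+K^{(2)}\equiv K$ and $K^{(i)}\in[-\pi,\pi]^2$. Put $k^{(i)}=K^{(i)}/n_i$.

By Theorem 2.2, $E_n(K)<n\varepsilon(k)\le3\kappa$. So (6.2) gives $n_i|k^{(i)}|^2\le C\kappa$, and Theorem 2.2 applies to both clusters. The binding energy of a cluster vanishes if $n_i=1$ or $k^{(i)}=0$. Otherwise, by (2.1), (3.9) and Lemma 3.1(a), it is at most
$$\exp\bigl(C|k^{(i)}|^{-3/2}-4\pi|k^{(i)}|^{-2}\bigr)\le e^{-c/\kappa}.$$
It follows from (8.1) and Section 3.2 that
$$n\varepsilon(k)\le n_1\varepsilon(k^{(1)})+n_2\varepsilon(k^{(2)})\le n\varepsilon(k)+\eta^2 .$$
By (3.3), both $k^{(i)}$ lie within $2\eta$ of a valley. Hence $|k^{(i)}|\le2\kappa$, and (3.9) gives $\beta(k^{(i)})=\beta(k)(1+O(\kappa^2))$.

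Applying Theorem 2.2 to all three energies and using (3.13), we obtain
$$E_{n_1}(K^{(1)})+E_{n_2}(K^{(2)})-E_n(K)\ge\gamma_n\beta(k)\Bigl(\frac1{n-1}-C\kappa^2\Bigr).$$
By (2.1), $1/(n-1)>\kappa/5$. The right side is thus positive once $\kappa$ is below an absolute constant $\kappa_0$, which contradicts (8.1). ∎

**Remark.** The assumption $K\ne0$ cannot be dropped. At $K=0$, slowly varying functions show that $E_n(0)=0$. A state of zero energy must be constant by (3.1), and for $n\ge2$ a non-zero constant is not square summable.
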